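\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\NP}{\textbf{NP}}
\newcommand{\APX}{\textbf{APX}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Fill}{\mathrm{Fill}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}

\title{\bf Tight Approximation Bounds for the No-Wait Job Shop and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the best approximation ratio for the makespan of a
no-wait job shop. For every fixed number $m$ of machines, we give a polynomial time
$O(\sqrt m)$-approximation algorithm and prove that a ratio below
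$(\sqrt{m-1}-1)/4$ is \NP-hard to achieve. The bounds known before were the trivial
ratio $m$ and \APX-hardness. If $m$ is part of the input, the trivial ratio is almost
optimal: approximation within $m^{1-\epsilon}$ is \NP-hard, even if each job
spends exactly one time unit on each machine. A similar construction shows that the
Sparse Matrix Compression problem is \NP-hard to approximate within
$\OPT^{1/2-\epsilon}$, which matches the exponent of the greedy algorithm.
\end{abstract}

\section{Introduction}

In the \textbf{No-Wait Job Shop problem}, there are $m$ machines and $n$ jobs. A job
is a sequence of operations, each of which occupies a prescribed machine for a
prescribed time. Once a job has been started, its operations must follow one another
without delay. We have to choose the starting times so that no machine is needed by
two jobs at once and the last job ends as early as possible.

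The no-wait condition arises when a product cannot be stored between two production
steps, as in the processing of hot metal, chemicals and food (see the
survey~\cite{HS96}). It also describes networks in which packets cannot be
buffered~\cite{BMMS06}.

The problem is \NP-hard already for two machines~\cite{SC79}. Running the jobs one
after another gives the ratio $\min\{n,m\}$, and better algorithms have been found
for special cases. For fixed $m$, there is a polynomial time approximation scheme
(PTAS) for flow shops, where each job visits the machines $1,\ldots,m$ in this
order~\cite{SW00}. There is also one for jobs with at most two
operations~\cite{BMS05}. To our knowledge, no ratio $o(m)$ was known for general
jobs, even for fixed $m$.

As for lower bounds, Sviridenko and Woeginger~\cite{SW00,W04} proved \APX-hardness
for two and for three machines. For an unbounded number of machines, Bansal, Mahdian
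and Sviridenko~\cite{BMS05} obtained the bound $5/4$ with two operations per job.
Busch et al.~\cite{BMMS06} derived the inapproximability of bufferless routing along
fixed paths from that of graph coloring, using networks that grow with the graph.
For fixed $m$, these results leave open whether the best ratio is an absolute
constant, is linear in $m$, or lies in between.

In this paper, we prove that the best ratio for fixed $m$ is $\Theta(\sqrt m)$,
unless $\textbf{P}=\NP$. We also prove that the ratio $m^{1-\epsilon}$ is \NP-hard
to achieve when $m$ is part of the input.

\medskip\noindent
\textbf{Sparse Matrix Compression problem}. Here the rows of a binary matrix are to
be shifted and laid over each other in a shortest possible array, so that no two
ones share a cell. One may view the rows as jobs on a single machine with exact
delays between their operations.

This representation, known as row displacement, is a standard way of storing sparse
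tables~\cite{TY79} and finite automata~\cite{ASU86}. Even, Lichtenstein and Shiloach
proved \NP-hardness by a reduction from $3$-coloring (see~\cite[Problem SR13]{GJ79}),
and Bannai et al.~\cite{BGKK24} extended it to matrices of logarithmic width.
Jug\'e et al.~\cite{JKL26} recently showed that the greedy algorithm used in practice
has ratio $\Theta(\sqrt{\OPT})$. We prove that no polynomial time algorithm improves
this exponent, unless $\textbf{P}=\NP$.

\section{Preliminaries}

We write $[k]$ for $\{1,\ldots,k\}$. Time intervals are closed on the left and open
on the right. The chromatic number of a graph $G$ is $\chi(G)$.

\begin{definition}[No-Wait Job Shop]
An operation consists of one of $m$ machines and a positive integer processing time,
given in binary. A job is an explicitly listed sequence of operations and may visit
a machine repeatedly. A schedule gives each job a nonnegative starting time, from
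which its operations run consecutively, such that no two jobs \emph{collide}, that
is, use the same machine at the same time. The task is to minimize the
\emph{makespan}, which is the largest completion time.
\end{definition}

\noindent
The \emph{length} $p(J)$ of a job $J$ is the sum of its processing times. For a set
$A$ of jobs, or a schedule of such a set, $p(A)$ is the sum of their lengths.
Rounding all starting times down creates no collision, so we consider integer
starting times only. Since a running job always occupies a machine, we have the
following fact.

\begin{fact}\label{fact:load}
At most $m$ jobs run at any time. In particular, the total length of all jobs is at
most $m\cdot\OPT$.
\end{fact}

\begin{definition}[Sparse Matrix Compression]
Let $R_1,\ldots,R_n\subseteq[\ell]$ be the supports of the rows of a binary
$n\times\ell$ matrix. The task is to find integer shifts $s_1,\ldots,s_n\ge0$ such
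that the sets $s_i+R_i$ are pairwise disjoint and the array length
$\ell+\max_i s_i$ is minimum.
\end{definition}

\section{Related Work}

We first state the closest earlier bounds and then the two hardness results on which
our proofs depend.

\begin{theorem}[\cite{SW00,W04}]
The No-Wait Job Shop problem is \APX-hard for two machines and at most five
operations per job, and for three machines and at most three operations per job.
\end{theorem}

\begin{theorem}[\cite{BMS05}]
With at most two operations per job, the No-Wait Job Shop problem has a PTAS for
fixed $m$. If $m$ is part of the input, it is \NP-hard to approximate within any
factor below $5/4$.
\end{theorem}

\begin{theorem}[\cite{JKL26}]\label{thm:greedy}
Placing each row at the leftmost position where it fits approximates the Sparse
Matrix Compression problem with worst case ratio $\Theta(\sqrt{\OPT})$.
\end{theorem}

\noindent
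Graph coloring is the source of the reductions in~\cite[Problem SR13]{GJ79}
and~\cite{BMMS06}. Mastrolilli and Svensson~\cite{MS11} used it for job shops in
which waiting is allowed. We need Zuckerman's derandomization of a theorem of Feige
and Kilian~\cite{FK98}.

\begin{theorem}[\cite{Z07}]\label{thm:color}
For every $\epsilon>0$, it is \NP-hard to approximate the chromatic number of a graph
with $n$ vertices within $n^{1-\epsilon}$.
\end{theorem}

\subsection{Label Cover Problem}

Our lower bound for fixed $m$ starts from the following problem.

\begin{definition}[Label Cover]
An instance $\cL$ consists of a bipartite graph $(U,W,E)$, alphabets $\Sigma_U$ and
$\Sigma_W$, and a map $\pi_{uw}:\Sigma_U\to\Sigma_W$ for every edge $uw$. A labeling
$\phi$ maps $U$ to $\Sigma_U$ and $W$ to $\Sigma_W$. It satisfies $uw$ if
$\pi_{uw}(\phi(u))=\phi(w)$. The largest fraction of edges satisfied by a labeling is
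denoted by $\val(\cL)$.
\end{definition}

\noindent
The PCP theorem~\cite{ALM98} and parallel repetition~\cite{R98}, applied to the
regular formulas of Feige~\cite{F98}, give the next statement.

\begin{theorem}[\cite{ALM98,R98,F98}]\label{thm:lc}
For every $\gamma>0$ there are integers $D,q$ and alphabets $\Sigma_U,\Sigma_W$ such
that it is \NP-hard to distinguish $\val(\cL)=1$ from $\val(\cL)\le\gamma$ on
instances over these alphabets in which all vertices of $U$ have degree $D$ and all
vertices of $W$ have degree $q$.
\end{theorem}

\section{Our Contribution}

Our main result has two parts. The first is a reduction.

\begin{theorem}\label{thm:main}
Fix $m\ge5$, and put $L=m-1$ and $\gamma=1/(2L^4)$. From an instance $\cL$ as in
Theorem~\ref{thm:lc}, one can construct in polynomial time an integer $C$ and a
no-wait job shop $\cI_\cL$ with the following properties.
\begin{enumerate}
\item[$(i)$] If $\val(\cL)=1$, then $\cI_\cL$ has a schedule of makespan at most $C$.
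\item[$(ii)$] If $\val(\cL)\le\gamma$, then every schedule for $\cI_\cL$ has makespan
at least $C(\sqrt L-1)/4$.
\item[$(iii)$] $\cI_\cL$ has $m$ machines, and all processing times are one.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For every fixed $m\ge27$, it is \NP-hard to approximate the No-Wait Job Shop problem
on $m$ machines within any factor below $(\sqrt{m-1}-1)/4$.
\end{corollary}

\begin{proof}
Such an algorithm returns a makespan below $C(\sqrt L-1)/4$ in case $(i)$ and cannot
do so in case $(ii)$. It therefore decides the problem of Theorem~\ref{thm:lc}.
\end{proof}

\noindent
The second part shows that Corollary~\ref{cor:main} is tight up to an absolute
constant factor.

\begin{theorem}\label{thm:alg}
For every fixed $m$, there is a deterministic polynomial time algorithm that
approximates the No-Wait Job Shop problem on $m$ machines within $183\sqrt m$.
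\end{theorem}

\noindent
The exponent of the running time depends on $m$. By the next theorem, no algorithm
with this ratio is polynomial in $m$ as well, unless $\textbf{P}=\NP$.

\begin{theorem}\label{thm:unbounded}
For every $\epsilon>0$, it is \NP-hard to approximate the No-Wait Job Shop problem
within $\max\{n,m\}^{1-\epsilon}$. This holds even if all processing times are one
and each job visits each machine exactly once.
\end{theorem}

\noindent
Finally, we match the exponent in Theorem~\ref{thm:greedy}.

\begin{theorem}\label{thm:smc}
For every $0<\epsilon<1/2$, it is \NP-hard to approximate the Sparse Matrix
Compression problem within $\OPT^{1/2-\epsilon}$, and also within $n^{1-\epsilon}$.
\end{theorem}

\section{Reduction from the Label Cover Problem}

This section proves Theorem~\ref{thm:main}. We put $\delta=1/(2L^2)$, so that
$\gamma=\delta/L^2$. The numbers $L,D,q,|\Sigma_U|,|\Sigma_W|$ are constants. For
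every $w\in W$, we number the neighbors of $w$ from $1$ to $q$.

\subsection{Main Ideas and Overview}

The jobs come in $L$ levels of decreasing length, and all levels have about the same
total length. A short schedule must therefore run jobs of many levels at once. Each
level has its own machine, and one further machine is shared. Periodic patterns on
the shared machine let us prescribe the offsets at which two jobs may overlap.

The exact starting time of a job encodes a sequence of labels. A job that runs inside
a longer one has to inherit the labels of the longer job, and these labels have to
pass a test that is private to the shorter job. If $\cL$ is satisfiable, the labels
can be chosen so that every job finds a place. Otherwise, the places available to a
random job behave like a critical branching process, which survives for $g$
generations with probability $O(1/g)$. The first $g$ layers of nested jobs contribute
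at most $g$ to the average number of running jobs, and all deeper layers together
contribute $O(L/g)$. The choice $g\approx\sqrt L$ gives the bound.

The tests are a form of the partition systems of Feige~\cite{F98}. Composing them
along a tree, so that a critical branching process governs the soundness, is an idea
of Halperin and Krauthgamer~\cite{HK03} for the Group Steiner Tree problem. Our
setting has an additional difficulty. A Steiner tree contains all ancestors of its
nodes, whereas a schedule may skip any levels at any place, and the jobs below a
skipped level choose the missing labels individually. Lemma~\ref{lem:branch} deals
with this freedom.

\subsection{Constructing $\cI_\cL$ from $\cL$}

\subsubsection{Slots, States and Jobs}

Let $k\in[L]$. A \emph{test} of level $k$ is a family $\tau$ of maps
$\tau_\rho:\Sigma_W\to[q]$, one for each word $\rho$ over $[q]$ of length at most
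$k-2$. Let $\Theta_k$ be the number of these tests, and let $K_k$ be the integer
$\Theta_k/q^{k-1}$. In particular, $\Theta_1=K_1=1$.

A \emph{slot} of level $k$ is a sequence
\[
\sigma=(z_1,u_1,w_1,\;\ldots,\;z_{k-1},u_{k-1},w_{k-1},\;z_k,u_k)
\]
with $z_i\in[K_i]$ and $u_i\in U$ for $i\le k$, and $u_iw_i\in E$ for $i<k$. Its
\emph{type} is $(z_1,w_1,\ldots,z_{k-1},w_{k-1},u_k)$. Its \emph{route} is the word
$r_1\cdots r_{k-1}$, where $u_i$ is the $r_i$-th neighbor of $w_i$. A slot is
specified by its type, its route and $z_k$. Hence each type of level $k$ belongs to
exactly $\Theta_k$ slots. Under the prefix order, the slots form a forest in which
all slots of one level have equally many children.

A \emph{state} $x$ of level $k$ consists of a slot $\sigma(x)$ of level $k$ and labels
$a_1,\ldots,a_k\in\Sigma_U$. We write $x\preceq y$ if the slot and the label sequence
of $x$ are prefixes of those of $y$, and $x\prec y$ if moreover $x\ne y$.

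We create one \emph{job} of level $k$ for each pair of a type and a test of level
$k$. Thus each level has as many jobs as slots. A job with test $\tau$ \emph{fits} the
state $x$ if it has the type of $\sigma(x)$ and
\begin{equation}\label{eq:fit}
\tau_{r_1\cdots r_{i-1}}\bigl(\pi_{u_iw_i}(a_i)\bigr)=r_i
\qquad\text{for } i=1,\ldots,k-1 .
\end{equation}

\subsubsection{Intervals Corresponding to States}

Number the states from $1$ to $M$ and put $Y=4M^2$. For the state $x$ with number $i$,
let $\beta(x)=i+i^2Y+i^3Y^2$. Put $B=1+3\max_x\beta(x)$ and $\Lambda=L(2L+1)B$.

Assign to the slots of level $L$, in lexicographic order, consecutive intervals of
length $\Lambda$ starting at $0$. Let $[0,T)$ be their union. The interval of any
other slot is the union of the intervals of its children. The slots of level $k$ then
partition $[0,T)$ into intervals of a common length $\lambda_k$. Define
\begin{equation}\label{eq:len}
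\ell_k=\lambda_k-(2k+1)B\ \ge\ (1-1/L)\lambda_k .
\end{equation}
For a state or a job of level $k$, we also write $\lambda(\cdot)$ for $\lambda_k$ and
$\ell(\cdot)$ for $\ell_k$. If $x$ has level $k$ and the interval of $\sigma(x)$ starts
at $t$, we set
\[
s(x)=t+kB+\beta(x),\qquad I(x)=[\,s(x),\,s(x)+\ell_k\,).
\]

\begin{lemma}\label{lem:intervals}
\begin{enumerate}
\item[$(i)$] $I(x)$ lies in the interval of $\sigma(x)$ and ends at least one unit
before its right end.
\item[$(ii)$] If $\sigma(x)$ is a proper prefix of $\sigma(y)$, then
$I(y)\subsetneq I(x)$. If $\sigma(x)=\sigma(y)$, then $I(x)$ and $I(y)$ intersect.
\item[$(iii)$] The sum $s(x)+s(x')+s(x'')$ determines the multiset $\{x,x',x''\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x$ of level $k$, the margin between $I(x)$ and either end of the interval of
$\sigma(x)$ lies strictly between $kB$ and $(k+1)B$. Also, $I(x)$ covers more than half
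of that interval. This gives $(i)$ and $(ii)$.

For $(iii)$, note that $s(x)\equiv\beta(x)\pmod B$. So the sum determines
$\beta(x)+\beta(x')+\beta(x'')$, which is less than $B$. Reading this number in base
$Y$, we recover the first three power sums of the numbers of the three states. By
Newton's identities, they determine the multiset.
\end{proof}

Let $J,J'$ be jobs such that $J$ has the smaller level. An integer $d$ is
\emph{admissible} for $(J,J')$ if there are states $x\prec y$ such that $J$ fits $x$,
$J'$ fits $y$ and $d=s(y)-s(x)$. We call $(x,y)$ a \emph{witness}. The triple
$(J,J',d)$ is \emph{forbidden} if $-\ell(J')<d<\ell(J)$ and $d$ is not admissible.

\subsubsection{Operations Corresponding to Jobs}

We use a cyclic pattern of constant size.

\begin{lemma}\label{lem:pattern}
There are an integer $N\ge2$ and a coloring $f:\mathbb{Z}_N\to\{0,\ldots,L\}$ such
that every color is used fewer than $N/2-1$ times, and for all colors $i\neq j$ and
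all $d\ne0$, some $t$ satisfies $f(t+d)=i$ and $f(t)=j$.
\end{lemma}

\begin{proof}
Choose $f$ uniformly at random. As $L\ge4$, the first property holds with probability
tending to one as $N\to\infty$. For $d\neq0$, the map $t\mapsto t+d$ has cycles of
length at least two, so there are at least $N/3$ disjoint pairs $\{t,t+d\}$. The second
property therefore fails with probability at most
$(L+1)^2N(1-(L+1)^{-2})^{N/3}$, which tends to zero.
\end{proof}

Let $F$ be one more than the number of forbidden triples, and let $Q=NF$. A
\emph{cell} is a sequence of $Q$ unit operations, divided into $N$ blocks of length
$F$. Block $t$ has color $f(t)$. We fix one block of color $0$ as the \emph{signal
block} and reserve a different position in it for each forbidden triple.

The machines are $0,1,\ldots,L$. A job of level $k$ consists of the cells
$0,1,\ldots,\ell_k$. All but the last cell form its \emph{core}. For each forbidden
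triple $(J,J',d)$, we choose a core cell $c$ of $J$ and a core cell $c'$ of $J'$ with
$c-c'=d$. A job of level $k$ uses the machines as follows.
\begin{itemize}
\item In all blocks of color $k$, it uses machine $0$.
\item For each forbidden triple that contains the job, it uses machine $0$ at the
reserved position of the chosen cell.
\item Everywhere else, it uses machine $k$.
\end{itemize}
This defines $\cI_\cL$, and we put $C=QT$. In a schedule, we identify a core with the
time interval in which it runs.

\subsection{Constructing the Schedule from a Labeling}

\begin{lemma}\label{lem:complete}
If a labeling $\phi$ satisfies all edges, then $\cI_\cL$ has a schedule of makespan at
most $QT$.
\end{lemma}

\begin{proof}
Give each slot the state with labels $a_i=\phi(u_i)$. Fix a type of level $k$. For a
test $\tau$, define a route recursively by $r_i=\tau_{r_1\cdots r_{i-1}}(\phi(w_i))$.
A given route prescribes one value of each of $k-1$ different maps, so it arises from
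exactly $K_k$ tests. We match the corresponding $K_k$ jobs with the $K_k$ slots of this
type and route. Since $\pi_{u_iw_i}(\phi(u_i))=\phi(w_i)$, each job fits the state $x$
of its slot. We start it at time $Qs(x)$.

By Lemma~\ref{lem:intervals}$(i)$, all jobs end by time $QT$, and jobs of the same
level do not overlap. Jobs of different levels share only machine $0$. Their cells are
aligned, so they can collide only at a reserved position. This happens only if their
offset is $Qd$ for a forbidden triple $(J,J',d)$. In that case their cores intersect,
so their slots are nested and their states satisfy $x\prec y$. But then $d$ is
admissible, a contradiction.
\end{proof}

\subsection{Bounding the Makespan from Below}

\subsubsection{A Branching Process}

A \emph{marked tree} is a complete $q$-ary tree of height at most $L$, whose nodes are
words over $[q]$, in which some nodes other than the root are marked. Each marked node
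$\nu$ carries a word $c(\nu)\in\Sigma_W^{|\nu|}$. We require that $c(\nu)$ is a prefix
of $c(\nu')$ whenever $\nu$ is a marked ancestor of the marked node $\nu'$. The
\emph{generation} of a marked node is the number of its marked ancestors, itself
included. A node is \emph{crowded} if more than $\delta q$ of its children are marked
with words that end in one and the same letter.

For each inner node $\nu$, choose a map $\tau_\nu:\Sigma_W\to[q]$ independently and
uniformly at random. A marked node $\nu=\nu_1\cdots\nu_j$ \emph{survives} if
$\tau_{\nu_1\cdots\nu_{i-1}}(c(\nu)_i)=\nu_i$ for all $i\le j$. This happens with
probability $q^{-|\nu|}$. Recall that the sum of $q^{-|\nu'|}$ over an antichain of
descendants $\nu'$ of $\nu$ is at most $q^{-|\nu|}$.

\begin{lemma}\label{lem:branch}
Let $g\in[L]$. In a marked tree without crowded nodes, the probability that some node
of generation $g$ survives is at most $4/g$.
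\end{lemma}

\begin{proof}
\emph{One generation.} Suppose first that the marked nodes form an antichain and that
the height is at most $H$. Let each marked node be \emph{lucky} with probability at most
$y\le1$, independently of the other nodes and of the maps. Call it a \emph{failure} if no
lucky node survives. With $\mu=\sum_{\nu\text{ marked}}q^{-|\nu|}$, we claim that
\begin{equation}\label{eq:onegen}
\Pr[\text{failure}]\ \ge\ \exp\bigl(-y\mu(1-\delta)^{-H}\bigr).
\end{equation}
We use induction on $H$. For $H=0$ nothing is marked. Let $H\ge1$ and
$\xi=y(1-\delta)^{-(H-1)}$. For a letter $b$, let $\theta_b\le\delta$ be the fraction of
the children of the root that are marked with the word $b$. For a child $r$, let
$\mu_{r,b}$ be the sum of $q^{1-|\nu|}$ over the marked nodes $\nu$ strictly below $r$
whose word begins with $b$. This is zero if $r$ is marked. With
$\eta_b=\frac1q\sum_r\mu_{r,b}$, we have $\sum_b(\theta_b+\eta_b)=\mu$.

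Condition on the map $\tau$ at the root. Below an unmarked child $r$, a node can survive
only if the first letter $b$ of its word satisfies $\tau(b)=r$. Keep only these marks and
delete the first letter of their words. The resulting subtree has no crowded node, so the
induction hypothesis applies to it, with $\sum_{b:\tau(b)=r}\mu_{r,b}$ in place of $\mu$.
Different subtrees are independent. Hence the conditional probability of failure is at
least $\prod_b h_b(\tau(b))$, where
\[
h_b(r)=\begin{cases}
1-y&\text{if $r$ is marked with the word $b$,}\\
\exp(-\xi\mu_{r,b})&\text{otherwise.}
\end{cases}
\]
The values $\tau(b)$ are independent and uniform. By Jensen's inequality on the children
of the second kind,
\begin{align*}
\mathbb{E}\,h_b(\tau(b))
&\ \ge\ \theta_b(1-y)+(1-\theta_b)\exp\Bigl(-\frac{\xi\eta_b}{1-\theta_b}\Bigr)\\
&\ \ge\ (1-\theta_by)\exp\Bigl(-\frac{\xi\eta_b}{1-\delta}\Bigr)
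\ \ge\ \exp\Bigl(-\frac{\xi(\theta_b+\eta_b)}{1-\delta}\Bigr).
\end{align*}
The last step uses $y\le\xi$ and $1-t\ge e^{-t/(1-\delta)}$ for $0\le t\le\delta$.
Taking the product over $b$ proves~\eqref{eq:onegen}.

\emph{Several generations.} Let $\kappa=(1-\delta)^{-L}$. We have
$\kappa^{-L}\ge1-\delta L^2=1/2$. Define $y_0=1$ and
$y_g=2\kappa y_{g-1}/(2+\kappa y_{g-1})$. Since $\kappa\le2$, all $y_g$ are at most one.
We show by induction that the probability in the lemma is at most $y_g$.

For $g=1$, call all nodes of generation one lucky. For $g>1$, call a node $\nu$ of
generation one lucky if some node of generation $g-1$ survives in the subtree rooted at
$\nu$. Here $\nu$ is unmarked and the first $|\nu|$ letters of all words are deleted. These
events have probability at most $y_{g-1}$. They depend on disjoint sets of maps, none of
which affects the survival of a node of generation one. If a node of generation $g$
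survives, then its ancestor of generation one survives and is lucky.
By~\eqref{eq:onegen} with $\mu\le1$, the probability of this is at most
$1-\exp(-\kappa y_{g-1})\le y_g$, because $1-e^{-t}\le2t/(2+t)$ for $t\ge0$.

Finally, $1/y_g=1/(\kappa y_{g-1})+1/2$, and so
$1/y_g\ge\frac12\sum_{i=0}^{g-1}\kappa^{-i}\ge g/4$.
\end{proof}

\subsubsection{Consistent Sets of States}

A set $X$ of states is \emph{consistent} if $x\preceq y$ holds for all $x,y\in X$ such
that $\sigma(x)$ is a prefix of $\sigma(y)$. In particular, $X$ has at most one state in
each slot.

\begin{lemma}\label{lem:cover}
Suppose that $\val(\cL)\le\gamma$. Let $x_0$ be a state and $X$ a consistent set of
states $x\succ x_0$. If there are pairwise different jobs $J_x$, $x\in X$, such that
$J_x$ fits $x$, then
\[
\sum_{x\in X}\lambda(x)\ \le\ (4\sqrt L+2)\,\lambda(x_0).
\]
\end{lemma}

\begin{proof}
Let $k_0$ be the level of $x_0$ and $g=\lceil2\sqrt L\rceil\le L$. The generation of
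$x\in X$ is the number of $y\in X$ with $y\preceq x$. States of the same generation lie
in slots with disjoint intervals. Hence the generations $1,\ldots,g$ contribute at most
$g\lambda(x_0)$ to the sum. For $k>k_0$, let $X_k$ be the set of states in $X$ of level
$k$ and generation greater than $g$. We shall prove that
\begin{equation}\label{eq:level}
|X_k|\ \le\ \Bigl(\frac4g+\frac1L\Bigr)\frac{\lambda_{k_0}}{\lambda_k}.
\end{equation}
The lemma follows, since $g+4L/g+1\le4\sqrt L+2$.

\emph{A random job.} Let $\cJ$ be the set of jobs of level $k$ with the following three
properties. The type agrees with $x_0$ in $z_1,w_1,\ldots,w_{k_0-1},z_{k_0}$. The entry
$w_{k_0}$ is adjacent to the vertex $u_{k_0}$ of $x_0$. The test satisfies~\eqref{eq:fit}
for $i\le k_0$, where $u_i$ and $a_i$ are taken from $x_0$. Then $J_x\in\cJ$ for all
$x\in X_k$.

Each type that occurs in $\cJ$ belongs to $\Theta_kq^{-k_0}$ jobs of $\cJ$. It also belongs
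to $q^{k-1-k_0}K_k=\Theta_kq^{-k_0}$ slots below $\sigma(x_0)$. Therefore
$|\cJ|=\lambda_{k_0}/\lambda_k$.

Choose $J\in\cJ$ uniformly at random. The entries of its type are independent, and $w_i$ is
uniform in $W$ for $k_0<i<k$. Given the type, the word $\rho=r_1\cdots r_{k_0}$ is fixed,
and the maps $\tau_{\rho\nu}$ of the test are independent and uniform.

\emph{Its marked tree.} The type of $J$ defines a marked tree of height $k-1-k_0$. A node
$\nu$ stands for the slot $\sigma_\nu$ of level $k_0+|\nu|$ that extends $\sigma(x_0)$ as
follows: the entries $z_i,w_i$ are those of the type, and $u_{k_0+j}$ is the $\nu_j$-th
neighbor of $w_{k_0+j}$. We mark $\nu$ if $X$ has a state in $\sigma_\nu$. If the labels of
that state are $a_i$, we put
\[
c(\nu)=\bigl(\pi_{u_iw_i}(a_i)\bigr)_{k_0<i\le k_0+|\nu|}.
\]
Since $X$ is consistent, the prefix condition holds, and a marked node has the same
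generation as its state. At the node $\nu$ we use the map $\tau_{\rho\nu}$. If $J=J_x$ for
some $x\in X_k$, then $x$ has a predecessor of generation $g$ in $X$. The node of this
predecessor survives by~\eqref{eq:fit}. Thus it suffices to show that some node of
generation $g$ survives with probability at most $4/g+1/L$.

\emph{Crowded nodes are rare.} Fix an inner node $\nu$, let $i=k_0+|\nu|+1$, and condition on
all entries of the type except $w_i$. This fixes the slots $(\sigma_\nu,w_{i-1},z_i,u)$ for
$u\in U$. Let $\phi(u)$ be the last label of the state of $X$ in this slot, or an arbitrary
label if there is no such state. Give each $w\in W$ a label $\phi(w)$ that satisfies as many
of its edges as possible. If $\nu$ is crowded when $w_i=w$, then $\phi$ satisfies more than
$\delta q$ edges at $w$. As $\val(\cL)\le\gamma$, the node $\nu$ is crowded with probability
at most $\gamma/\delta=1/L^2$.

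The nodes of generation $g$ form an antichain. So the probability that one of them survives
and has a crowded proper ancestor is at most
\[
\sum_{\nu\text{ inner}}q^{-|\nu|}\Pr[\nu\text{ is crowded}]\ \le\ 1/L .
\]
Now fix the type and unmark all nodes that have a crowded proper ancestor. No crowded node
remains, and the nodes that are still marked keep their generation. By
Lemma~\ref{lem:branch}, one of generation $g$ survives with probability at most $4/g$. This
proves~\eqref{eq:level}.
\end{proof}

\subsubsection{Recovering States from a Schedule}

Fix an arbitrary schedule for $\cI_\cL$, and let $t(J)$ be the starting time of $J$.

\begin{lemma}\label{lem:rigid}
If the cores of two jobs intersect, then their levels differ. If $J$ is the one of smaller
level and $J'$ the other, then $t(J')-t(J)=Qd$ for an admissible $d$, and the core of $J'$ is
properly contained in the core of $J$.
\end{lemma}

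\begin{proof}
Each job has one more cell after its core, so both jobs run during a common interval of
length $Q$. In it, each of them passes through every position of a cell. A job of level $k$
uses machine $k$ for more than half of this interval. Hence the levels differ. Let them be $i$
for $J$ and $j$ for $J'$.

Write $t(J')-t(J)\equiv d_1F+d_2\pmod Q$ with $0\le d_1<N$ and $0\le d_2<F$. If $d_1\ne0$,
the first step of any block $t$ of $J'$ coincides with a step of block $t+d_1$ of $J$. If
$d_1=0$ and $d_2\ne0$, the last step of any block $t$ of $J'$ coincides with a step of block
$t+1$ of $J$. In both cases, Lemma~\ref{lem:pattern} gives a time at which $J$ is in a block
of color $i$ and $J'$ is in a block of color $j$. Both then use machine $0$, which is impossible.

So $t(J')-t(J)=Qd$ for an integer $d$ with $-\ell(J')<d<\ell(J)$. If $(J,J',d)$ were forbidden,
the jobs would collide at its reserved position. Thus $d$ is admissible, and the containment
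follows from Lemma~\ref{lem:intervals}$(ii)$.
\end{proof}

Consequently, the jobs form a forest under inclusion of their cores.

\begin{lemma}\label{lem:subtree}
Suppose that $\val(\cL)\le\gamma$, and let $P$ be a child of a root $A$ of this forest. Then
the sum of $\lambda(J)$ over $P$ and its descendants is at most $(4\sqrt L+3)\lambda(P)$.
\end{lemma}

\begin{proof}
For each job $J$ in the subtree of $P$, choose a witness $(x_J,y_J)$ for the offset of $(A,J)$.
Let $J'$ be a proper descendant of such a job $J$, and let $(x,y)$ be a witness for the offset
of $(J,J')$. Offsets add up, so
\[
s(x_{J'})+s(y_J)+s(y)=s(x_J)+s(x)+s(y_{J'}).
\]
On both sides, the three states have the levels of $A$, $J$ and $J'$, in this order, and these
levels are distinct. Lemma~\ref{lem:intervals}$(iii)$ gives $x_{J'}=x_J$, $y_J=x$ and
$y=y_{J'}$. In particular,
\begin{equation}\label{eq:inherit}
x_{J'}=x_J\qquad\text{and}\qquad y_J\prec y_{J'} .
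\end{equation}
Taking $J=P$, we see that all states $x_J$ are equal. The cores in the subtree of $P$ are
therefore the intervals $Q\cdot I(y_J)$, translated by a common amount.

Suppose that $J\ne J'$ and that $\sigma(y_J)$ is a prefix of $\sigma(y_{J'})$. By
Lemma~\ref{lem:intervals}$(ii)$, the two cores intersect. By Lemma~\ref{lem:rigid}, $J'$ is a
proper descendant of $J$, and~\eqref{eq:inherit} yields $y_J\prec y_{J'}$. Hence the states
$y_J$ of the proper descendants of $P$ are pairwise different and form a consistent set. We apply
Lemma~\ref{lem:cover} with $x_0=y_P$ and add $\lambda(P)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

There are $O(|E|^L)$ states and jobs, where the hidden constant depends only on $m$. Hence $B$,
$T$, $F$ and $Q$ are polynomially bounded, and $\cI_\cL$ can be written down in polynomial time.
Property $(iii)$ holds by construction, and $(i)$ is Lemma~\ref{lem:complete}.

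For $(ii)$, consider a schedule of makespan $C_{\max}$ and a root $A$ of its forest. The children
$P$ of $A$ have disjoint cores, so $\sum_P\ell(P)\le\ell(A)$. By Lemma~\ref{lem:subtree}
and~\eqref{eq:len}, the sum of $\lambda(J)$ over the tree of $A$ is at most
\[
\lambda(A)+(4\sqrt L+3)\sum_P\lambda(P)\ \le\ 4(\sqrt L+1)\,\frac{L}{L-1}\,\ell(A).
\]
The roots have disjoint cores as well, so $\sum_A\ell(A)\le C_{\max}/Q$. Each level has as many
jobs as slots, so the sum of $\lambda(J)$ over all jobs is $LT$. We conclude that
\[
C_{\max}\ \ge\ QT\cdot\frac{L-1}{4(\sqrt L+1)}\ =\ C\cdot\frac{\sqrt L-1}{4}.
\]
This completes the proof. \qed

\section{An Approximation Algorithm for Fixed $m$}

\subsection{Main Ideas and Overview}

Suppose that the remaining jobs have total length $\mu\cdot\OPT$. We find a partial schedule in
which $\Omega(\sqrt\mu)$ jobs run on average, append it to the output, and repeat. The partial
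schedule comes from a recursive greedy procedure in the style of Chekuri and P\'al~\cite{CP05}.
The usual analysis of such a procedure loses an additive constant in the ratio at each level of
the recursion. Here, a guessed job fills a constant fraction of the current interval. Its own
length pays for the loss as long as fewer than about $\sqrt\mu$ jobs run on average.

\subsection{Normal Schedules}

Let $P$ be the largest job length, so that $P\le\OPT\le nP$. A job $J$ is \emph{short} if
$p(J)\le P/n$, and \emph{long} otherwise. For a long job, let $\omega(J)$ be the power of two with
$2p(J)\le\omega(J)<4p(J)$. Let $T^*$ and $T$ be the powers of two with $4nP\le T^*<8nP$ and
$4\,\OPT\le T<8\,\OPT$. The number $T$ is used only in the analysis.

A \emph{window} is a dyadic interval $[a2^i,(a+1)2^i)\subseteq[0,T^*)$ of length at least
$\min_J\omega(J)$. There are at most $8n^2$ windows. A long job $J$ is \emph{aligned} if it runs
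inside a window of length $\omega(J)$, which we then call the window of $J$. A schedule of aligned
jobs \emph{lies in} $I$ if all their windows are contained in $I$. Its \emph{depth} is the largest
number of jobs whose windows have a common point.

An \emph{offset} is the total processing time of a possibly empty prefix of a job. Let $\cS$ be the
set of numbers obtained by adding at most $2^{4m}$ differences of two offsets to the left end of a
window. For fixed $m$, this set has polynomial size. A schedule of some long jobs is \emph{normal}
if all of them are aligned and start at times in $\cS$.

\begin{lemma}\label{lem:normal}
Let $R$ be a nonempty set of long jobs. There are a real number $\Delta\ge p(R)/(2T)$, a positive
integer $h\le\min\{4m,8\Delta\}$, a window $I$, and a normal schedule $O$ of a subset of $R$ that
lies in $I$, has depth at most $h$ and satisfies $p(O)\ge\Delta|I|/2$.
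\end{lemma}

\begin{proof}
\emph{Alignment.} Restrict an optimal schedule to $R$ and shift it by a uniformly random integer in
$[0,T/2)$. Since $\omega(J)$ divides $T/2$, each job is aligned with probability at least $1/2$. So
there is a schedule $O_0$ of aligned jobs that lies in $[0,T)$ and has $p(O_0)\ge p(R)/2$.

The density of a window $I$ is the total length of the jobs of $O_0$ whose windows are contained in
$I$, divided by $|I|$. Let $I$ have the largest density $\Delta$, and discard the jobs whose windows
are not contained in $I$. Then $\Delta\ge p(R)/(2T)$. The window of any single job shows that
$\Delta>1/4$, and Fact~\ref{fact:load} gives $\Delta\le m$. Thus $h=\lceil4\Delta\rceil$ satisfies
the stated bounds.

\emph{Depth.} Sort the jobs by nonincreasing window length. Call $J$ an ancestor of $J'$ if $J$ comes
earlier and its window contains that of $J'$. This defines a forest in which two jobs are comparable
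exactly if their windows intersect. Let $O$ consist of the first $h$ layers of the forest. The windows
within one layer are disjoint. Let $Z$ be the union of the windows in layer $h$. Each of the first $h$
layers covers $Z$, so
\[
h|Z|\ \le\ \sum_{J\in O}\omega(J)\ \le\ 4p(O).
\]
By the maximality of $\Delta$, the jobs in deeper layers have total length at most
$\Delta|Z|\le p(O)$. Hence $p(O)\ge\Delta|I|/2$, and $O$ has depth at most $h$.

\emph{Starting times.} Keep every job of $O$ inside its window, and minimize the sum of the integer
starting times. Draw an arc from $J$ to another job $J'$ if their windows intersect and an operation of
$J$ starts exactly when an operation of $J'$ ends. From every job there is a path to a job that starts
at the left end of its window. Otherwise, all jobs without such a path could be moved one unit to the
left together.

A simple path in the comparability graph of a forest with $h$ layers has fewer than $2^h$ vertices. This
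follows by induction, because the path lies in one tree and deleting its root leaves at most two paths.
Along an arc, the starting time changes by a difference of two offsets. So all starting times lie in $\cS$.
\end{proof}

\subsection{Filling a Window}

Fix a set $R$ of long jobs. The procedure $\Fill(I,d,S)$ takes a window $I$, an integer $d\ge0$ and a
schedule $S$ of some jobs of $R$. It returns a normal schedule $A$ of other jobs of $R$ such that $A$ lies
in $I$ and $S\cup A$ has no collision.
\begin{enumerate}
\item If $d=0$, return the empty schedule.
\item If $I$ is a smallest window, let $A_0$ be empty. Otherwise, let $I_1,I_2$ be its halves. Compute
$A_1=\Fill(I_1,d,S)$ and $A_2=\Fill(I_2,d,S\cup A_1)$, and let $A_0=A_1\cup A_2$.
\item Consider each job $J\in R$ not in $S$ with $\omega(J)=|I|$, and each starting time $s\in\cS$ for which
$J$ runs inside $I$ and does not collide with $S$. Form the \emph{candidate}
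\[
\{(J,s)\}\cup\Fill\bigl(I,d-1,S\cup\{(J,s)\}\bigr).
\]
\item If some candidate has total length at least $p(A_0)+|I|/8$, return a candidate of largest total
length. Otherwise, return $A_0$.
\end{enumerate}
For schedules $O$ and $A$, let $O\setminus A$ consist of the jobs of $O$ that do not occur in $A$ at any
starting time.

\begin{lemma}\label{lem:fill}
Let $0\le d\le h$ and $\alpha=1+2\sqrt h$. Let $O$ be a normal schedule of jobs of $R$ not in $S$. Suppose that
$O$ lies in $I$, has depth at most $d$ and does not collide with $S$. Then $A=\Fill(I,d,S)$ satisfies
$p(O\setminus A)\le\alpha\,p(A)$.
\end{lemma}

\begin{proof}
We use induction along the recursion. We may assume that $O$ is nonempty, and so $d\ge1$. We have
$p(O)\le\frac12\sum_{J\in O}\omega(J)\le h|I|/2$. The claim is therefore clear if $\alpha p(A)\ge h|I|/2$. As
$\alpha(\alpha-1)\ge4h$, we may assume that
\begin{equation}\label{eq:small}
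p(A)\ \le\ (\alpha-1)|I|/8 .
\end{equation}

\noindent\textbf{Case 1: no job of $O$ has the window $I$.}
Then $O$ splits into schedules $O_1$ and $O_2$ that lie in $I_1$ and $I_2$. We apply the induction hypothesis
to $O_1$ and to $O_2\setminus A_1$. The latter does not collide with $S\cup A_1$, because $A_1$ lies in $I_1$.
This gives $p(O\setminus A_0)\le\alpha p(A_0)$, and we are done if $A=A_0$. Otherwise
$p(A_0)\le p(A)-|I|/8$, and~\eqref{eq:small} yields
\[
p(O)\le(\alpha+1)p(A_0)\le\alpha p(A)+p(A)-(\alpha+1)|I|/8\le\alpha p(A).
\]

\noindent\textbf{Case 2: some job $J$ of $O$ has the window $I$.}
Let $A'$ be the candidate formed from $J$ and its starting time in $O$. Without $J$, the schedule $O$ has depth
at most $d-1$. By induction, $p(O\setminus A')\le\alpha(p(A')-p(J))$. Step 4 ensures that
$p(A')\le p(A)+|I|/8$, and we have $p(J)>|I|/4$. With~\eqref{eq:small}, we obtain
\[
p(O)\le(\alpha+1)p(A')-\alpha p(J)\le\alpha p(A)+p(A)-(\alpha-1)|I|/8\le\alpha p(A).\qedhere
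\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

We first run the short jobs one after another, which takes time at most $P\le\OPT$. Then we proceed in rounds.
Let $R$ be the set of remaining jobs. We compute $A=\Fill(I,h,\emptyset)$ for all windows $I$ and all
$h\in[4m]$, and choose a result that maximizes $p(A)/|I|$. We append it to the output as a block of length
$|I|$ and remove its jobs from $R$.

Consider $\Delta$, $h$, $I$ and $O$ from Lemma~\ref{lem:normal}. Lemma~\ref{lem:fill} gives
$p(O)\le(\alpha+1)p(A)$, where $\alpha+1\le4\sqrt h\le4\sqrt{8\Delta}$. So the chosen result satisfies
\[
\frac{p(A)}{|I|}\ \ge\ \frac{\Delta}{8\sqrt{8\Delta}}\ \ge\ \frac1{32}\sqrt{\frac{p(R)}{T}} .
\]
In particular, each round removes a job. Let $W_i$ be the value of $p(R)$ after $i$ rounds. By
Fact~\ref{fact:load}, the blocks have total length at most
\[
32\sqrt T\sum_i\frac{W_i-W_{i+1}}{\sqrt{W_i}}
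\ \le\ 64\sqrt T\sum_i\bigl(\sqrt{W_i}-\sqrt{W_{i+1}}\bigr)
\ =\ 64\sqrt{TW_0}\ \le\ 64\sqrt{8m}\cdot\OPT .
\]
Together with the short jobs, the makespan is at most $183\sqrt m\cdot\OPT$.

A recursive call within $\Fill(I,h,\emptyset)$ is determined by its window and by the at most $h$ pairs $(J,s)$
chosen in Step 3 on the way to it. So there are at most $8n^2(n|\cS|+1)^{4m}$ such calls, and the running time
is polynomial for fixed $m$. \qed

\section{Reductions from the Coloring Problem}

Let $G$ be a graph on the vertex set $[n]$, where $n\ge2$. As in~\cite[Problem SR13]{GJ79}
and~\cite{BMMS06}, vertices become jobs or rows, and colors become starting times. To reach the optimal
exponents, we make the instances very small and force any two different starting times to be a constant
fraction of a job length apart.

\subsection{Proof of Theorem~\ref{thm:unbounded}}

Choose a prime $q$ with $n<q\le2n$, put $r=(q-1)/2$, and identify $\mathbb{F}_q$ with $\{0,\ldots,q-1\}$. We use
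the fact that two rows of the multiplication table of $\mathbb{F}_q$ meet under every cyclic shift, which is
familiar from the theory of Tuscan squares~\cite{GT85}.

The machines are $A_x,A'_x$ for $x\in\mathbb{F}_q\setminus\{0\}$ and $B_x,B'_x,C_x$ for $x\in\mathbb{F}_q$. So
$m=5q-2$ and $n<m<10n$. The job of a vertex $u$ consists of five consecutive parts of unit operations. The third
part has $q-2$ operations, and the others have positions $t=0,\ldots,q-1$.
\begin{itemize}
\item Part 1 uses $A_{ut}$ at position $t\ne0$, and $C_u$ at position $0$.
\item Part 2 uses $A'_{u(t-r)}$ at position $t\ne r$, and $C_{u+1}$ at position $r$.
\item Part 3 uses $C_{u+2},\ldots,C_{u+q-1}$.
\item At position $t$, let $v=t-u$ in $\mathbb{F}_q$. Part 4 uses $B_{uv}$ and part 5 uses $B'_{uv}$. If
$1\le v<u$ and $v$ is not adjacent to $u$, these two machines are exchanged.
\end{itemize}
Each job visits each machine exactly once.

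Suppose that two jobs $u\ne v$ start at the same time. They do not collide in the first three parts. In the last
two parts, the indices $u(t-u)$ and $v(t-v)$ agree only for $t=u+v$. At this position, neither job exchanges its
machines if $u$ and $v$ are adjacent, and exactly one does otherwise. So the jobs collide if and only if $u$ and
$v$ are adjacent. Running the color classes one after another shows that $\OPT\le\chi(G)m$.

Now suppose that $v$ starts $d$ steps after $u$, where $1\le d\le r$. Let $t_0=ud/(v-u)$ in $\mathbb{F}_q$. Then
$u(t_0+d)=vt_0\ne0$. If $t_0\le r$, position $t_0$ of $v$ and position $t_0+d$ of $u$ both exist in part 1, and the
jobs collide there. If $t_0>r$, let $t=t_0-r-1$. Then $0\le t<r$ and $t-r\equiv t_0\pmod q$, so the positions $t$
and $t+d$ give a collision in part 2.

Hence different starting times are at least $r+1>m/10$ apart. A schedule with $c$ different starting times has
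makespan at least $cm/10$ and yields a proper coloring with $c$ colors. An $m^{1-\epsilon}$-approximation would
thus color $G$ with at most $10(10n)^{1-\epsilon}\chi(G)$ colors. For large $n$, this is at most
$n^{1-\epsilon/2}\chi(G)$, and Theorem~\ref{thm:color} applies. \qed

\subsection{Proof of Theorem~\ref{thm:smc}}

We use rows with coprime periods, which also appear in the bad examples for the greedy algorithm
in~\cite{JKL26}. By the prime number theorem, we can find an integer $P\ge n$ with $P=O(n\log n)$ such that there
are at least $2n$ primes between $P$ and $1.2P$. Give each vertex $u$ two of them, $q_u$ and $q'_u$, using no prime
twice. Let $M(q)$ be the set of nonzero multiples of $q$ with absolute value less than $P^2$. Number the edges of
$G$ from $1$ on. Put $\ell=5P^2$ and
\[
R_u=\bigl(P^2+M(q_u)\bigr)\ \cup\ \bigl(3P^2+M(q'_u)\bigr)\ \cup\
\{4P^2+e:\text{edge $e$ is incident to $u$}\}.
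\]
The sets $M(q)$ of different primes are disjoint. So two rows with the same shift intersect if and only if their
vertices are adjacent. In particular, $\OPT\le\chi(G)\ell$.

Let $d=s_v-s_u$ with $0<|d|\le P^2/4$. At most one of our primes divides $d$. So one of the pairs $(q_u,q_v)$ and
$(q'_u,q'_v)$ contains no divisor of $d$. Call this pair $(q,q')$, and write $d=aq-bq'$ with $|a|\le q'/2$. Then
$a,b\ne0$, $|aq|\le0.72P^2$ and $|bq'|\le0.97P^2$. Thus $aq\in M(q)$ and $bq'\in M(q')$, and the shifted rows
intersect.

Hence different shifts are more than $\ell/20$ apart. A solution with $c$ different shifts has length at least
$c\ell/20$ and yields a proper coloring with $c\le n$ colors. A $\rho$-approximation therefore gives
$c\le20\rho\,\chi(G)$. With Theorem~\ref{thm:color}, this proves the bound $n^{1-\epsilon}$.

Now let $\rho=\OPT^{1/2-\epsilon}$. If $\chi(G)\le n^\epsilon$, then
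$20\rho\le n^{\epsilon/2}\cdot O(n\log n)^{1-2\epsilon}\le n^{1-\epsilon}$ for large $n$. If $\chi(G)>n^\epsilon$,
then $c\le n\le n^{1-\epsilon}\chi(G)$. In both cases, we approximate $\chi(G)$ within $n^{1-\epsilon}$. \qed

\section{Concluding Remarks}

Our bounds for fixed $m$ determine the order of growth, but the constants $1/4$ and $183$ are far apart. They give
nothing new for two or three machines. The jobs in our reductions have many operations, and it remains open how the
best ratio depends on the number of operations per job when that number is bounded.

\end{document}
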